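\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rpp}{\mathbb R P^2}
\newcommand{\cpp}{\mathbb C P^2}
\newcommand{\cpl}{\mathbb C P^1}
\newcommand{\rpl}{\mathbb R P^1}
\newcommand{\ra}{\mathbb R A}
\newcommand{\ca}{\mathbb C A}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sminus}{\smallsetminus}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\title[Whitney Numbers of Arbitrary Curves of Type I]{Whitney Numbers of
Arbitrary Real Algebraic Affine Curves of Type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
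\begin{abstract}
Viro's formula for the Whitney number of a plane curve of type I is extended
to curves with any singularities and any behavior at infinity. The set of
Whitney numbers in degree $d$ and genus $g$ is found, except for $d/2-1$
genera in each even degree, where its maximum is found to within $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Whitney Number}\label{s1.1}
The Whitney number of an oriented closed curve immersed in $\R^2$ counts the
turns of its tangent vector. An algebraic curve has a tangent \emph{line} even
at a cusp or at infinity, and this extends the definition.

Let $A$ be a real algebraic curve of degree $d\ge2$ in the affine plane with
coordinates $x,y$, irreducible over $\C$. Let $\nu:\ca\to\cpp$ be the
\emph{normalization} of its projective closure, $g$ the genus of $\ca$, and
$\ra\subset\ca$ the fixed point set of the complex conjugation. The slope
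$\gamma=dy/dx$ is a real meromorphic function on $\ca$. Orient $\rpl$ in the
direction of increasing slope. Given an orientation of $\ra$, put
$$w(A)=\tfrac12\deg(\gamma:\ra\to\rpl)\in\tfrac12\Z .$$
Thus $2\pi w(A)$ is the total turning of the tangent line. We call $A$
\emph{closed} if $\nu$ immerses $\ra$ in $\R^2$. In this case $w(A)$ is the
usual Whitney number.

\subsection{Curves Under Consideration}\label{s1.2}
Our only assumption is that $A$ is of \emph{type I}, that is, $\ra$ cuts $\ca$
into two halves. We choose one of them, denote its closure by $\ca_+$, and
orient $\ra$ as the boundary of $\ca_+$. This is a \emph{complex orientation}
\cite{Rokh}. The choice of the other half changes the sign of $w(A)$.

\subsection{Line at Infinity}\label{s1.3}
The imaginary points of the line at infinity form two open hemispheres,
$\Im(y/x)>0$ and $\Im(y/x)<0$. Let $a$ and $b$ be the numbers of points at which
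$\ca_+$ meets the first and the second of them, counted with intersection
multiplicities. Viro \cite{V} proved that
$$w(A)=a-b,$$
provided that the real part of $A$ is compact and all its real singular points
are nodes with real branches. For such curves $|w(A)|\le d/2$. We remove both
hypotheses, and find what becomes of this bound.

\subsection{Index of a Branch}\label{s1.4}
Let $p\in\ca_+$ be a point such that $\nu(p)$ lies in $\R^2$ or at infinity.
Choose positively oriented real affine coordinates $X,Y$, with the origin at
$\nu(p)$ in the former case, and a local parameter $t$ at $p$, so that
$$X=t^m,\qquad Y=\sum_l b_lt^l,\qquad \ord_p dX\le\ord_p dY .$$
If $p\in\ra$, we also require that $\ca_+$ be given by $\Im t\ge0$. The number
$\mu(p)=\mu=|m|$ is the multiplicity of the branch if $m>0$, and its intersection
number with the line at infinity if $m<0$.

Let $J=\{1,\dots,\mu-1\}$ if $p\in\ra$, and $J=\{0,\dots,2\mu-1\}$ otherwise.
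For $j\in J$, let $s_j$ be the sign of the first non-zero term of the sequence
$\Im(b_le^{\pi ilj/\mu})$, ordered by $l$. The \emph{index} of $p$ is
$$\iota(p)=-\frac{\sign m}2\sum_{j\in J}(-1)^js_j .$$
Lemma \ref{L1} shows that it is well defined.

\subsection{Main Results}\label{s1.5}

\begin{theorem}\label{A}
For every curve $A$ of type I,
\begin{equation}\label{eq1}
w(A)=a-b+\sum_{p\in\ca_+,\ \nu(p)\in\rpp}\iota(p).
\end{equation}
\end{theorem}

A point $p\in\ra$ with $\mu=1$ has index $0$. So the sum is finite, it vanishes
under the hypotheses of \cite{V}, and neither smooth real branches in $\R^2$ nor
real branches transversal to the line at infinity contribute to it.

Call $A$ \emph{generic} if its projective closure is nodal and transversal to
the line at infinity. A real node is a \emph{crossing} if its branches are real,
and \emph{solitary} otherwise. Give a solitary node the sign of $\Im\gamma$ on the
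branch contained in $\ca_+$. Let $e_+$ and $e_-$ be the numbers of positive and
negative solitary nodes. For a generic curve, \eqref{eq1} reads
\begin{equation}\label{eq2}
w(A)=a-b-e_++e_- .
\end{equation}

For $d\ge3$ and $0\le g\le\frac{(d-1)(d-2)}2$, put
$\delta=\frac{(d-1)(d-2)}2-g$ and
$$M(d,g)=\min\left\{d+g-2,\ \left\lceil\frac{(d-1)^2}4\right\rceil,\
\left\lfloor\frac d2\right\rfloor+\delta\right\}.$$
Call the pair $(d,g)$ \emph{exceptional} if $d=2k$ and
$(k-1)(k-2)<g\le(k-1)^2$.

\begin{theorem}\label{B}
Every curve of type I, degree $d\ge3$ and genus $g$ satisfies
$$|w(A)|\le M(d,g).$$
If $(d,g)$ is not exceptional, in particular if $d$ is odd, then every
$w\in\frac12\Z$ with $|w|\le M(d,g)$ is the Whitney number of such a curve.
If $(d,g)$ is exceptional, this is true for $|w|\le M(d,g)-1$.
\end{theorem}

Some exception is necessary: the value $M(4,1)=3$ is not attained
(Section \ref{s5.3}). Apart from this, we do not decide whether the values
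$M(d,g)-\frac12$ and $M(d,g)$ occur for exceptional pairs.

\subsection{Closed Curves}\label{s1.6}
The degree of a closed curve is even, and its Whitney number is an integer.

\begin{theorem}\label{C}
Let $d=2k\ge4$.
\begin{enumerate}
\item The Whitney numbers of closed curves of type I and degree $d$ are exactly
the integers $w$ with $|w|\le k^2-k+1$.
\item The Whitney numbers of the rational ones are exactly the integers $w$ with
$|w|\le d-2$.
\item If $g\le(k-3)^2/4$ or $g>(k-1)^2$, then $M(d,g)$ is attained by a closed
curve of degree $d$ and genus $g$.
\end{enumerate}
\end{theorem}

By the Whitney--Graustein theorem, (2) tells which regular homotopy classes of
immersions $S^1\to\R^2$ contain a rational curve of degree $d$.

\subsection{Related Work}\label{s1.7}
The nodal case \eqref{eq2} should not be regarded as new. Giving signs to solitary
nodes by means of a complex orientation is an idea of Viro; see \cite{V96} and
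the lecture \cite{Vt}. Mikhalkin \cite[Theorem 2]{M} proved a counterpart for the
logarithmic rotation number. It accounts for solitary singularities and assumes
transversality to the toric boundary. Rokhlin's complex orientation formula was
extended to singular curves by Zvonilov \cite{Zv}. The estimate of total curvature
by the degree of the complex Gauss map is due to Risler; see \cite{BLR}. In our
setting it gives $|w|\le d+g-1$, which by Theorem \ref{B} is never attained for
$d\ge3$. Nodal rational curves in $\rpp$ have been classified up to isotopy in
degrees at most five; see \cite{IMR}. We know of no earlier determination of the
range of $w$ in arbitrary degree.

\subsection{Sketch of Proofs and Organization of Paper}\label{s1.8}
The imaginary part of $(x,y)$ is a vector in $\R^2$. As a point of $\ca_+$
approaches $\ra$, its direction tends to that of the velocity of $\ra$. In Section
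\ref{s2} we obtain Theorem \ref{A} by applying the Stokes formula to the argument
of this vector. In Section \ref{s3} we compare \eqref{eq1} with the degree of
$\gamma$ and with the number of circles obtained by smoothing the real curve. This
gives the three upper bounds. In Section \ref{s4} we build extremal rational curves,
adding one linear factor at a time to a parametrization. In Section \ref{s5} we
smooth their nodes and complete the proofs of Theorems \ref{B} and \ref{C}.

\section{Imaginary Part of a Complex Half}\label{s2}

\subsection{Angle Form}\label{s2.1}
Let $\Sigma\subset\ca_+$ consist of the points mapped by $\nu$ to infinity, the
interior points mapped to $\R^2$, and the points of $\ra$ at which $dx=dy=0$.
Points of the last two kinds lie over singular points of $A$, so $\Sigma$ is
finite. The map
$$\varphi=(\Im x,\Im y)$$
does not vanish on $\Int\ca_+\sminus\Sigma$.

Near a point of $\ra\sminus\Sigma$, take a local parameter $\xi+i\eta$ in which
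$\ca_+$ is given by $\eta\ge0$. Then $\varphi=\eta\,\psi(\xi,\eta)$, where $\psi$
is smooth and $\psi(\xi,0)=(x'(\xi),y'(\xi))\ne0$. Hence $\varphi/|\varphi|$
extends to a smooth map
$$u:\ca_+\sminus\Sigma\to S^1,$$
which on $\ra\sminus\Sigma$ is the unit velocity vector. Let $\omega=d\arg u$.
This form is closed, and its restriction to $\ra\sminus\Sigma$ is
$d\gamma/(1+\gamma^2)$. The restriction extends smoothly to $\ra$, and its integral
is $2\pi w(A)$.

\subsection{Index as a Rotation Number}\label{s2.2}
In the notation of Section \ref{s1.4}, let $c_r$ be the circle or half-circle
$\{|t|=r\}\cap\ca_+$, oriented counter-clockwise.

\begin{lemma}\label{L1}
The signs $s_j$ exist, $\iota(p)$ does not depend on the choices, and
$$\lim_{r\to0}\int_{c_r}\omega=2\pi\iota(p).$$
If $\gamma(p)\notin\rpl$, then $\iota(p)=-m\sign\Im\gamma(p)$.
\end{lemma}

\begin{proof}
Compute $\varphi$ first in the coordinates $X,Y$. At $t=re^{i\theta}$ its first
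component is $r^m\sin m\theta$. Off $\ra$, it vanishes exactly at the angles
$\theta_j=\pi j/\mu$, $j\in J$. Its $\theta$-derivative there has the sign
$(-1)^j\sign m$. The second component at $\theta_j$ is
$\sum_l r^l\Im(b_le^{il\theta_j})$. It is not identically zero, since $\Sigma$ is
finite. So $s_j$ exists and is the sign of this component for small $r$.

Thus along $c_r$ the vector $u$ crosses the $Y$-axis transversally at the angles
$\theta_j$, in the direction $-(-1)^js_j\sign m$. If $c_r$ is a circle, the
variation of $\arg u$ is $\pi$ times the sum of these signs. If $c_r$ is a
half-circle, one has to add the difference of the values of $\arctan(dY/dX)$ at its
ends. It tends to $0$, because $dY/dX$ is finite at $p$. In both cases the limit is
$2\pi\iota(p)$.

An orientation preserving change of affine coordinates adds to $\omega$ the
differential of a smooth function of the line spanned by $u$. This does not affect
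the limit. Neither does a change of $t$, since $\omega$ is closed and its integrals
over short arcs of $\ra$ are small.

If $\gamma(p)$ is not real, then $p\notin\ra$ and $Y=b_mt^m+\dots$, where
$\Im b_m$ has the sign of $\Im\gamma(p)$. So $(-1)^js_j=\sign\Im\gamma(p)$ for all
$2\mu$ values of $j$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{s2.3}
Remove from $\ca_+$ the disks and half-disks $|t|<r$ centered at the points of
$\Sigma$. Apply the Stokes formula to $\omega$ and let $r\to0$. By Lemma \ref{L1},
$$w(A)=\sum_{p\in\Sigma}\iota(p).$$
If $\nu(p)$ is an imaginary point at infinity, then $m=-\mu$ and
$\gamma(p)=(y/x)(p)$. By the last statement of Lemma \ref{L1}, these points
contribute $a-b$. All the other points of $\Sigma$ lie over $\rpp$. This proves
\eqref{eq1}. The same statement with $m=1$ gives \eqref{eq2}.\qed

\section{Upper Bounds}\label{s3}

\subsection{Moving the Line at Infinity}\label{s3.1}
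As in \cite{V}, we let the line at infinity move in a pencil.

\begin{lemma}\label{L2}
The number $w(A)$ is the mean of the Whitney numbers of two real projective images
of $A$ which are transversal to the line at infinity. If $A$ is generic, then every
element of $\frac12\Z$ between $-w(A)$ and $w(A)$ is the Whitney number of a real
projective image of $A$.
\end{lemma}

\begin{proof}
Choose the coordinates so that the common point of the vertical lines is not on the
projective closure of $A$. Then $\gamma$ is finite at the points at infinity. Let
$A^\e$ be the image of $A$ under $(x,y)\mapsto(x,y)/(1+\e x)$. For small $\e\ne0$ it
is transversal to the line at infinity. Its slope is
$$\gamma^\e=(1+\e x)\gamma-\e y=\gamma-\e h,\qquad h=y-\gamma x .$$

The degree of a real meromorphic function on $\ra$ is the sum of its local degrees
at the real poles. At a pole of $\gamma$, the functions $\gamma^\e$ and $\gamma$
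have the same local degree if $\e$ is small. The other poles of $\gamma^\e$ are the
poles of $h$ at infinity. There $\gamma^\e$ and $\gamma^{-\e}$ have opposite local
degrees. Hence $w(A^\e)+w(A^{-\e})=2w(A)$.

If $A$ is generic, then $h$ has no poles at infinity. We may also assume that the
real poles of $\gamma$ are simple and have distinct negative abscissas $x_i$. Let
$\sigma_i=\pm1$ be the local degrees of $\gamma$ at them. Then for all $\e\in\R$
$$2w(A^\e)=\sum_i\sigma_i\sign(1+\e x_i),$$
where $\sign0=0$. As $\e$ grows from $0$, this sum passes from $2w(A)$ to $-2w(A)$
by steps $\pm1$.
\end{proof}

\subsection{Counting Singular Points and Circles}\label{s3.2}
Let $A$ be transversal to the line at infinity, and meet it at $r$ real points.
Thus $r\equiv d\pmod 2$. For a singular point $q\in\R^2$, let $\rho_q$ be the number
of real branches at $q$. Let $\kappa$ be the total number of real branches of even
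multiplicity. Put
$$c=\sum_q\binom{\rho_q}2,\qquad
E=\sum_{p\in\Int\ca_+,\ \nu(p)\in\R^2}\mu(p)+\sum_{p\in\ra}\frac{\mu(p)-1}2 .$$

\begin{lemma}\label{L3}
The following inequalities hold:
\begin{gather}
w(A)\le\frac{d-r}2+E,\label{eq3}\\
w(A)\le g+c+\frac\kappa2+
\begin{cases}1,&r=0,\\ r/2,&r>0,\end{cases}\label{eq4}\\
E+c+\frac\kappa2\le\delta .\label{eq5}
\end{gather}
\end{lemma}

\begin{proof}
We have $a+b=(d-r)/2$ and $|\iota(p)|\le\frac12\#J$. So \eqref{eq3} follows from
Theorem \ref{A}.

In a small disk around a singular point, each real branch is an embedded arc. If its
multiplicity is odd, the arc is $C^1$-smooth. If it is even, the arc has a cusp.
Rounding the cusp gives a smooth embedded arc and changes the total turning by
$\pm\pi$. By Hopf's Umlaufsatz, the total turning of an arc properly embedded in a
disk is determined by its germs at the ends. So, with no further change of turning,
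we can replace the arcs by embedded arcs in general position, any two of which cross
at most once.

Now smooth all the crossings according to the orientation. This preserves the total
turning. By the Harnack inequality $\ra$ has at most $g+1$ components, so we get at
most $g+1+c$ disjoint circles in $\rpp$. A circle contained in $\R^2$ has turning
$\pm2\pi$. If $r>0$, at least one circle meets the line at infinity. Such circles
split into $r$ arcs properly embedded in $\R^2$, with asymptotes at the ends. Closing
one of these arcs along a large circle and applying the Umlaufsatz, we see that its
turning is at most $\pi$. This proves \eqref{eq4}.

By the genus formula, $\delta\ge\sum_q\binom{n_q}2$, where $n_q$ is the multiplicity
of $q$. Let the real branches at $q$ have multiplicities $m_i$, and let the imaginary
branches contained in $\ca_+$ have multiplicities $l_j$. Then
$n_q=\sum m_i+2\sum l_j$, and therefore
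$$\binom{n_q}2\ge\sum_i\binom{m_i}2+\binom{\rho_q}2+\sum_jl_j .$$
Since $\binom m2\ge\frac{m-1}2+\frac12$ for $m\ge2$, we obtain \eqref{eq5}.
\end{proof}

\subsection{Three Bounds}\label{s3.3}

\begin{lemma}\label{L4}
If $d\ge3$, then $|w(A)|\le M(d,g)$.
\end{lemma}

\begin{proof}
It is enough to bound $w=w(A)$ from above. By Lemma \ref{L2} we may assume that $A$
is transversal to the line at infinity. Then \eqref{eq3} and \eqref{eq5} give
$w\le\lfloor d/2\rfloor+\delta$.

Adding \eqref{eq3} to \eqref{eq4} and using \eqref{eq5}, we get
\begin{equation}\label{eq6}
2w\le\frac{(d-1)^2+1}2+\begin{cases}1,&r=0,\\0,&r>0.\end{cases}
\end{equation}
For $d=2k$ this gives $w\le k^2-k+1$. For $d=2k+1$ we have $r>0$, and hence
$w\le k^2$, as $2w$ is an integer. In both cases $w\le\lceil(d-1)^2/4\rceil$.

It remains to prove that $w\le d+g-2$. Let $n$ be the degree of $\gamma:\ca\to\cpl$.
In generic coordinates $dx$ has $d$ double poles, and $\gamma$ has poles only at
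zeros of $dx$. So $n\le2d+2g-2$. Further, $2w\le n$ and $2w\equiv n\pmod2$. Thus we
are done unless $2w=n$.

Suppose that $2w=n$. Then all preimages of a real regular value of $\gamma$ are real
and have local degree $+1$. As $\gamma$ is open, it takes no values in $\rpl$ on
$\Int\ca_+$. Consequently $\Im\gamma>0$ on $\Int\ca_+$, and the same is true in any
positively oriented coordinates. Take $p\in\ca_+$ with $\nu(p)\in\R^2$. On the ray
$\arg t=\pi j/\mu$, $j\in J$, we have
$$X=(-1)^j|t|^\mu,\qquad d\Im Y=\Im(dY/dX)\,dX .$$
So $s_j=(-1)^j$, and $\iota(p)\le0$. By Theorem \ref{A},
$w\le a\le\lfloor d/2\rfloor\le d-2$.
\end{proof}

\section{Constructions}\label{s4}

\subsection{Smoothing of Nodes}\label{s4.1}
We use Brusotti's theorem \cite{Br}: by an arbitrarily small real perturbation of a
real nodal plane projective curve, one can smooth any chosen real nodes, each in
either of the two real ways, and retain all the other nodes. We always turn a
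solitary node into an oval, and smooth a crossing according to the complex
orientation.

\begin{lemma}\label{L5}
Smoothing one real node of a generic curve of type I in this way gives a generic
curve of type I of the same degree, whose genus is greater by $1$. The Whitney number
increases by $1$ for a positive solitary node, decreases by $1$ for a negative one,
and does not change for a crossing. A closed curve remains closed.
\end{lemma}

\begin{proof}
Two disks of the normalization are replaced by an annulus. The new real points cut
this annulus into two parts, one adjacent only to $\ca_+$ and the other only to the
conjugate half; cf.\ \cite{Rokh}. So the new curve is of type I. The numbers $a$,
$b$, $r$ and the signs of the remaining solitary nodes are unchanged. Now apply
\eqref{eq2}.
\end{proof}

\subsection{Polynomial Curves}\label{s4.2}
Let $x,y$ be real rational functions of $t$. The half $\ca_+$ will be $\Im t\ge0$.
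We keep track of two kinds of values of $t$ at which $x$ and $y$ are finite.
\begin{itemize}
\item A \emph{fold} is a real $t$ with $x'=0$ and $x''y'\ne0$. Its sign is
$-\sign(x''y')$. This is the local degree of $\gamma$ at its pole $t$.
\item A \emph{solitary point} is a pair of conjugate non-real values of $t$ at which
$x$ and $y$ are real, $x'\ne0$ and $\Im\gamma\ne0$. Its sign is that of
$\Im\gamma\cdot\Im t$.
\end{itemize}
The Jacobian of $\varphi$ is $-|x'|^2\Im\gamma$, so a solitary point is a pair of
non-degenerate zeros of $\varphi$. Therefore folds and solitary points persist, with
their signs, under real perturbations which are small in a complex neighborhood of
the point. The signs are preserved if $x$ and $y$ are multiplied by real constants of
the same sign. The substitution $\tau=\e t$ preserves all the signs if $\e>0$, and
reverses all of them if $\e<0$.

The next proof is an elementary parametric instance of Viro's patchworking
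\cite{Vg}.

\begin{lemma}\label{L6}
There exist pairs $(x,y)$ of real polynomials of degrees $m$ and $m+1$ with the
following properties.
\begin{enumerate}
\item For $m\ge1$: the leading coefficients have opposite signs, there are $m-1$
positive folds, and there are at least $\lfloor(m-2)^2/4\rfloor$ positive and at
least $\lfloor m^2/4\rfloor$ negative solitary points.
\item For $m\ge2$: the leading coefficients have the same sign, there are $m-2$
positive folds and one negative fold, and there are at least
$\lfloor(m-1)^2/4\rfloor$ negative solitary points.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ take $(t,-t^2)$. Given a pair $(x,y)$ of the first kind for some $m$, we
construct pairs of both kinds for $m+1$. Put
$$y_1=(1-\e t)\,y,\qquad x_1=(1-\eta t)\,x .$$
Here $\e>0$ is chosen small first, and then $\eta\ne0$ is chosen small. The old
folds and solitary points persist. New ones appear at distances of order $1/\e$ and
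$1/|\eta|$.

Put $\tau=\e t$. After multiplication by constants of the same sign, the pair
$(x,y_1)$ tends, as $\e\to0$, to
$$(X,Y)=\bigl(\tau^m,\,-\tau^{m+1}(1-\tau)\bigr).$$
On the line $\Re\tau=\frac12$ we have $Y/X=-|\tau|^2$. So $X$ and $Y$ are real at
the points of this line with $\arg\tau=\pi j/m$, $0<j<m/2$. At these points
$$\frac{dY}{dX}=-\frac{|\tau|^2}m\left(m+1-\frac\tau{1-\tau}\right)$$
has positive imaginary part, since $\tau/(1-\tau)$ preserves the upper half-plane.
We gain $\lfloor(m-1)/2\rfloor$ positive solitary points.

Now put $\tau=\eta t$. The leading coefficients of $x$ and $y_1$ have the same sign,
and their degrees differ by $2$. So, for either sign of $\eta$, after multiplication
by constants of the same sign the pair $(x_1,y_1)$ tends to
$$(X,Y)=\bigl(\tau^m(1-\tau),\,\tau^{m+2}\bigr).$$
This pair has a positive fold at $\tau=m/(m+1)$. On the circle $|1-\tau|=1$ we have
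$Y/X=-|\tau|^2$. So $X$ and $Y$ are real at the points of this circle with
$\arg\tau=\pi j/(m+2)$, $0<j<(m+2)/2$. At these points
$$\frac{dY}{dX}=-(m+2)|\tau|^2\left(m-\frac\tau{1-\tau}\right)^{-1}$$
has negative imaginary part.

If $\eta>0$, we gain a positive fold and $\lfloor(m+1)/2\rfloor$ negative solitary
points, and the leading coefficients of $x_1,y_1$ have opposite signs. Since
$\lfloor n^2/4\rfloor+\lfloor(n+1)/2\rfloor=\lfloor(n+1)^2/4\rfloor$, the pair
$(x_1,y_1)$ is of the first kind. If $\eta<0$, we gain a negative fold, the leading
coefficients have the same sign, and the $\lfloor m^2/4\rfloor$ old negative solitary
points remain. This pair is of the second kind.
\end{proof}

\subsection{Three Rational Curves}\label{s4.3}
Put
$$P_d=\left\lfloor\frac{(d-3)^2}4\right\rfloor,\qquad
R_d=\left\lfloor\frac{(d-2)^2}4\right\rfloor,\qquad
k=\left\lfloor\frac d2\right\rfloor .$$

\begin{lemma}\label{L7}
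For $d\ge3$ there exist the following generic rational curves of type I and degree
$d$.
\begin{enumerate}
\item A curve $U_d$ with $w=d-2$, $e_+\ge P_d$, and at least $\lceil d/2\rceil-2$
crossings.
\item A curve $V_d$ with $w=k-1$, $a=k$, $b=0$, $e_+=R_d+1$, $e_-=R_d$, whose
remaining $\lceil d/2\rceil-2$ nodes are crossings. It is closed if $d$ is even.
\item For even $d$, a closed curve $Z_d$ with $w=d-2$ and $e_+\ge P_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct parametrizations $(p_1/q,\,p_2/q)$, where $p_1,p_2,q$ are real
polynomials of degree at most $d$. In each case the Wronskians $p_i'q-p_iq'$,
regarded as forms of degree $2d-2$, have no common zero on $\rpl$. Their ratio is
$\gamma$, so $w$ does not change under a small perturbation of $p_1,p_2,q$. The
triples which birationally parametrize a generic curve of degree $d$ contain a
non-empty Zariski open set. Thus a small real perturbation makes the curve generic
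and turns the solitary points into distinct solitary nodes of the same signs. This
perturbation is understood at the end of each construction.

(1) Take a pair $(x,y)$ of the first kind from Lemma \ref{L6}, with $m=d-1$. Take a
real polynomial $Q$ of degree $d$ with $d$ distinct positive roots and $Q(0)=1$.
For small $\e>0$ consider
\begin{equation}\label{eq7}
\bigl(x(t)/Q(\e t),\ y(t)/Q(\e t)\bigr).
\end{equation}
This pair inherits $d-2$ positive folds and $P_d$ positive solitary points. In the
variable $\tau=\e t$, after rescaling, it tends to $(f,-\tau f)$, where
$f=\tau^{d-1}/Q(\tau)$.

The function $f$ has $2d-2$ critical points on $\cpl$, counted with multiplicities,
and $d-2$ of them are at $0$. Further, $|f|$ has a local minimum between any two
consecutive poles, and a local maximum on the negative half-axis. These are $d$
critical points, so they are simple. They are folds with the sign of $ff''$. Hence
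$d-1$ of them are positive and one is negative.

So \eqref{eq7} has $2d-2$ folds, exactly one of which is negative. Its first
coordinate therefore has degree $d$ and no other critical points on $\cpl$. Thus the
folds are the only poles of $\gamma$, and $2w=2d-4$. For the generic curve obtained,
\eqref{eq4} with $g=\kappa=0$ and $r=d$ gives $c\ge d/2-2$.

(2) Use \eqref{eq7} with a pair of the second kind, $m=d-1$, and $Q=1+\tau^d$. The
limit is now $(f,\tau f)$. The non-zero critical points of $f$ are the $d$ roots of
$\tau^d=d-1$. Two of them are real if $d$ is even, and one if $d$ is odd. The real
ones are local maxima of $|f|$ and folds with the sign of $-ff''$, which is positive.
Together with the $d-2$ old folds, the $d$ roots account for all critical points of
the first coordinate. So $2w=(d-4)+2$ for even $d$, and $2w=(d-4)+1$ for odd $d$. In
both cases $w=k-1$.

There are $k$ poles in the upper half-plane. In the limit the ratio of the
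coordinates is $\tau$, so $a=k$, $b=0$ and $r=d-2k$. For the generic curve obtained,
$e_-\ge R_d$ by Lemma \ref{L6}, $e_+=e_-+1$ by \eqref{eq2}, and
$c\ge\lceil d/2\rceil-2$ by \eqref{eq4}. But
$$2R_d+1+\lceil d/2\rceil-2=(d-1)(d-2)/2$$
is the total number of nodes. So both inequalities are equalities, and there are no
other nodes.

(3) The parametrization \eqref{eq7} of part (1), and the count of its folds, make
sense in degree $2$ as well. Take it in degree $k$ and write it as a map
$z=p/q$ to $\C=\R^2$, where $p=p_1+ip_2$ and $q$ has $k$ simple real roots. The
polynomial $W=p'q-pq'$ has degree $2k-2$ and no real roots. The variation of $\arg W$
along $\R$ is the total turning, $2\pi(k-2)$.

For small $\eta>0$ put $z_\eta(t)=p(t)/q(t+i\eta)$. Then
$$z_\eta'(t)=W_\eta(t)/q(t+i\eta)^2,$$
where $W_\eta$ is a polynomial of degree $2k-2$ close to $W$. So $z_\eta$ immerses
$\rpl$ in $\C$. The variation of $\arg q(t+i\eta)$ along $\R$ is $-k\pi$. Hence the
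Whitney number of $z_\eta$ is $(k-2)+k=d-2$.

The real and imaginary parts of $z_\eta$ on $\R$ are real rational functions with
the common denominator $q(t+i\eta)q(t-i\eta)$ of degree $d$. As $\eta\to0$ they tend
to $p_1/q$ and $p_2/q$ off the roots of $q$. So the $P_k$ positive solitary points
persist.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{s5}

\subsection{Proof of Theorem \ref{B}}\label{s5.1}
The inequality is Lemma \ref{L4}. By Lemma \ref{L2} it remains to find a generic
curve of degree $d$ and genus $g$ with $w=M(d,g)$, or with $w=M(d,g)-1$ if $(d,g)$ is
exceptional. If $w$ equals any one of the three numbers defining $M(d,g)$, then
$w=M(d,g)$ by Lemma \ref{L4}. We apply Lemma \ref{L5} repeatedly.

Smooth $P_d$ positive solitary nodes of $U_d$, one at a time. This gives
$$w=d+g-2\qquad\text{for }0\le g\le P_d .$$
Then smooth $\lceil d/2\rceil-2$ crossings. This gives
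$$w=\lfloor(d-1)^2/4\rfloor\qquad\text{for }P_d\le g\le P_d+\lceil d/2\rceil-2 .$$
The last genus here is $R_d$ if $d$ is odd, and $R_d-1$ if $d$ is even. For even $d$,
smoothing $R_d$ positive solitary nodes of $V_d$ gives $g=R_d$ and the same value
$w=k^2-k$. So $w=\lfloor(d-1)^2/4\rfloor$ is attained for all $g$ with
$P_d<g\le R_d$. For odd $d$ this value is $M(d,g)$. For even $d$ these are exactly the
exceptional genera, and the value is $M(d,g)-1$.

Next, smooth all $R_d+1$ positive solitary nodes of $V_d$. We get $g=R_d+1$ and
$$w=k+R_d=\lceil(d-1)^2/4\rceil .$$
Smoothing the crossings one at a time raises the genus and keeps this value. After
that only negative solitary nodes are left, so $w=k+\delta$ by \eqref{eq2}. This
equality persists while they are smoothed one at a time. Thus all the genera $g>R_d$
are covered.\qed

\subsection{Proof of Theorem \ref{C}}\label{s5.2}
The upper bounds in (1) and (2) follow from Lemma \ref{L4}.

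Smoothing $i$ positive and $j$ negative solitary nodes of $V_d$ gives a closed curve
with $w=k-1+i-j$. Here $0\le i\le(k-1)^2+1$ and $0\le j\le(k-1)^2$, so all integers
from $0$ to $k^2-k+1$ occur. Reversing the orientation, we obtain (1).

For (3), smooth $g$ positive solitary nodes of $Z_d$ if $g\le P_k$. If
$g>R_d=(k-1)^2$, use the curves obtained from $V_d$ in Section \ref{s5.1}, which are
closed.

To prove (2), write $Z_d$ as $z=F_0/q:\rpl\to\C$. Here $q$ is a real binary form of
degree $d$ without real zeros, and $F_0$ is a complex form of degree $d$. Consider the
maps $z=F/q$ for all complex forms $F$ of degree $d$. The vanishing of $dz$ at a given
point of $\rpl$ is one complex linear condition on $F$. The conditions at two distinct
points are independent: take $F$ with a double zero at one point and a simple zero at
the other. Likewise, a multiple zero of $dz$ at a given point imposes two independent
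conditions. So the forms for which $dz$ has a real zero make up a semialgebraic set of
real codimension at least $1$. Those for which it has two or more, counted with
multiplicities, make up a set of codimension at least $2$.

Join $F_0$ to $\bar F_0$ by a generic broken line. It meets the first set finitely
many times and misses the second. At each meeting a single zero of $dz$ lies on
$\rpl$, so by the argument principle $w$ changes by at most $1$. At the ends $w$
equals $d-2$ and $2-d$. Hence every integer between them is the Whitney number of an
immersion $F/q$. A small perturbation, as in Lemma \ref{L7}, makes it a birational
parametrization of a curve of degree $d$.\qed

\subsection{Quartics of Genus One}\label{s5.3}
Finally we show that $M(4,1)=3$ is not attained. Suppose that $d=4$, $g=1$ and
$w(A)=3$. By Lemmas \ref{L2} and \ref{L4} we may assume that $A$ is transversal to the
line at infinity. Then $r=0$ by \eqref{eq6}. Since $\delta=2$, all three inequalities
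of Lemma \ref{L3} are equalities, and $E=c+\kappa/2=1$.

All singular points are double. A real one contributes to the pair $(E,\,c+\kappa/2)$
the amount $(1,0)$, $(0,1)$ or $(\frac12,\frac12)$, according as it has two imaginary
branches, two real branches or a single branch. So $A$ has either two ordinary real
cusps, or a solitary node and a crossing.

In the first case, equality in \eqref{eq3} requires $\iota=\frac12$ at both cusps.
Then each cusp has the form $X=t^2$, $Y=-t^3+\dots$, and rounding it adds $\pi$ to the
turning. We get at most two embedded circles with total Whitney number $4$, which is
impossible.

In the second case, equality in \eqref{eq4} means that smoothing the crossing gives
three counter-clockwise circles. The two circles adjacent to the crossing must then be
nested. So $\nu(\ra)$ winds at least twice around some point. A line through this point
and the solitary node meets the quartic with total multiplicity at least $4+2$. This
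contradicts the B\'ezout theorem.\qed

\end{document}
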